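\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\calG}{\mathcal G}
\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Bell}{Bell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ver}{Ver}

\title{\textbf{Bell Numbers, Rank of Connection Matrices\\ and Graph Homomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

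\begin{document}
\maketitle

\begin{abstract}
Cai and Govorov characterized weighted graph homomorphism functions over an arbitrary field by rank bounds on infinitely many connection tensors. We show that two tests suffice for a multiplicative graph parameter. The connection tensor of order three with two labels must have the same rank as the corresponding connection matrix, and for one value of $k$ the $k$th connection matrix must have rank less than the $k$th Bell number. Neither the order nor the number of labels can be lowered. The Bell number cannot be raised, except possibly over the fields $\F_p$.

We then remove the tensors and determine all multiplicative parameters whose connection matrices have exponentially bounded rank. They are the partition functions of finite-dimensional supercommutative algebras over the algebraic closure. In positive characteristic ordinary commutative algebras suffice. Here too a bound on a single connection matrix forces the conclusion.
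\end{abstract}

\section{Introduction}

Proper colorings, independent sets and the states of classical spin systems are all counted by one formula. Let $H$ be a graph on $\{1,\dots,q\}$ with vertex weights $\alpha_i$ and edge weights $\beta_{ij}=\beta_{ji}$ in a field $\F$. Loops are allowed, and a missing edge has weight $0$. The partition function of graph homomorphisms into $H$ is
\begin{equation}\label{eq:hom}
\hom(G,H)=\sum_{\phi\colon V(G)\to V(H)}\ \prod_{v\in V(G)}\alpha_{\phi(v)}\prod_{uv\in E(G)}\beta_{\phi(u)\phi(v)}.
\end{equation}
With unit weights, a complete graph gives colorings and an edge with one loop gives independent sets. Which functions $f(G)$ have this form?

Freedman, Lov\'asz and Schrijver~\cite{FLS} approached the question through the \emph{connection matrices} $M(f,k)$. Rows and columns are indexed by graphs with $k$ labeled vertices, and an entry is the value of $f$ on the two graphs glued along their labels. Write $r_k$ for the rank. They proved that real edge weights and positive vertex weights correspond to positive semidefinite connection matrices with $r_k\le q^k$.

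Over a general field positivity has no meaning, and the rank bound alone is too weak. Cai and Govorov~\cite{CG} showed that the number of perfect matchings, for which $r_k\le 2^k$, is not of the form~\eqref{eq:hom} over any field. They introduced the \emph{connection tensors} $T(f,k,n)$, in which $n$ graphs are glued, and proved the following. Suppose that $f$ equals $1$ on the empty graph, and that for \emph{every} $k$ there is an $n\ge2$ such that $T(f,k,n)$ has symmetric rank at most $\min(n-1,q^k)$. Then $f=\hom(\cdot,H)$ with $|V(H)|\le q$.

This leaves two questions. How many of these conditions are needed? And what does the bound $r_k\le q^k$ say by itself? We answer both, for multiplicative $f$ and over every field.

Our first result is that $f$ has the form~\eqref{eq:hom} if and only if
\[
\rank T(f,2,3)=r_2\qquad\text{and}\qquad r_k<\Bell(k)\ \text{ for at least one }k,
\]
where $\Bell(k)$ is the number of partitions of a $k$-element set. So one tensor and one matrix are enough, and the superexponential Bell number replaces the exponential bound. A refinement gives the exact bound on $|V(H)|$. The proof is elementary.

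For the second question, read~\eqref{eq:hom} as a computation in tensor powers of the algebra $\F^q$. Any finite-dimensional supercommutative algebra can take the place of $\F^q$. For example, $\F[x]/(x^2)$ counts perfect matchings. We prove that, over the algebraic closure, these algebras account for \emph{all} parameters with exponentially bounded $r_k$. In characteristic $0$ the least dimension of the algebra is $\lim r_k^{1/k}$, and anticommuting elements may be necessary. In characteristic $p$ they are never necessary. There is also a gap: if $r_k$ is not exponentially bounded, then
\[
r_k\ \ge\ \sum_{j}\binom{k}{2j}(2j-1)!!\;r_1^{\,k-2j}\qquad\text{for every }k.
\]
Over an infinite field equality is attained for each value $r_1\ge2$.

The closest earlier result to the second theorem is due to Whistler~\cite{Wh}, who proved the Regts--Sevenster conjecture~\cite{RS} on complex parameters with exponentially bounded \emph{edge}-connection rank. We follow his route through a semisimple tensor category and Deligne's theorem~\cite{De}. The main new obstacle is that gluing along vertices supplies no identity morphism, so one has to be extracted from the rank bound. In characteristic $p$ we use the theorem of Coulembier, Etingof and Ostrik~\cite{CEO}, and then lift the resulting algebra back to vector spaces. Subsection~\ref{sec:previous} gives a fuller comparison with earlier work.

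Section~\ref{sec:basic} fixes terminology. Section~\ref{sec:algebras} introduces the graph algebras and states the main results, Theorems~\ref{thm:hom} and~\ref{thm:matrix}. Section~\ref{sec:apps} applies them to examples that show their sharpness. The proofs are in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:ext} records an algorithmic consequence and what remains open. Two algebraic lemmas are proved in the Appendix.

\section{Some Basic Concepts}\label{sec:basic}

Throughout, $\F$ is a field with algebraic closure $\overline\F$. We write $[k]=\{1,\dots,k\}$ and take $0^0=(-1)!!=1$. Input graphs are finite and may have parallel edges, but have no loops. The cycle of length $\ell\ge2$ is $C_\ell$, so $C_2$ is a double edge.

\subsection{Ranks and counting sequences}

The \emph{rank} of an $n$-linear form is the least number of products of $n$ linear forms that add up to it, or $\infty$ if there is no such expression. It is at most the symmetric rank used in~\cite{CG}.

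Let $\Bell(k,q)$ count the partitions of $[k]$ into at most $q$ blocks. Then $\Bell(k)=\Bell(k,k)$ and $\Bell(k,q)\ge q^k/q!$. Put
\[
m_k(s)=\sum_{j}\binom{k}{2j}(2j-1)!!\;s^{k-2j}.
\]
This counts the ways to pair off some points of $[k]$ and give each remaining point one of $s$ colors. In particular $m_{2n}(s)\ge(2n-1)!!$.

\subsection{Weighted graphs and algebra models}

A unital $\mathbb Z/2$-graded algebra $A=A_0\oplus A_1$ is \emph{supercommutative} if $xy=(-1)^{ij}yx$ for $x\in A_i$ and $y\in A_j$. Tensor products and permutations of their factors obey the same sign rule.

An \emph{algebra model} $(A,\epsilon,B)$ consists of a finite-dimensional supercommutative algebra $A$, a linear form $\epsilon$ on $A$ vanishing on $A_1$, and an even element $B\in A\otimes A$ fixed by the exchange of the two factors. Its \emph{dimension} is $\dim A_0+\dim A_1$, and it is \emph{ordinary} if $A_1=0$. For a graph $G=(V,E)$, let $B_{uv}\in A^{\otimes V}$ have $B$ in positions $u,v$ and $1$ elsewhere. The \emph{partition function} of the model is
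\begin{equation}\label{eq:Z}
Z(G)=\epsilon^{\otimes V}\Big(\prod_{uv\in E}B_{uv}\Big).
\end{equation}
For $A=\F^q$, $\epsilon=(\alpha_i)$ and $B=(\beta_{ij})$, this is~\eqref{eq:hom}. Vertices of weight $0$ may be deleted from $H$, and $H$ may be empty.

On cycles, $Z$ is a trace. Let $\mu$ be the multiplication of $A$ and put $N=(\epsilon\mu\otimes\id)(\id\otimes B)\colon A\to A$. Contracting around the cycle shows that $Z(C_\ell)$ is the supertrace of $N^\ell$. Hence
\begin{equation}\label{eq:cycle}
Z(C_\ell)=\sum_{\lambda\ne0}n_\lambda\lambda^\ell\qquad(\ell\ge2),
\end{equation}
where $n_\lambda$ is the multiplicity of the eigenvalue $\lambda\in\overline\F$ on $A_0$ minus its multiplicity on $A_1$.

Formula~\eqref{eq:Z} makes sense for a commutative algebra $A$ in any $\F$-linear symmetric monoidal category with $\End(\one)=\F$. There $\epsilon\colon A\to\one$ and $B\colon\one\to A\otimes A$ are morphisms, $B$ is symmetric, and the product is taken in the commutative ring $\Hom(\one,A^{\otimes V})$. Two facts follow directly from the definition.
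\begin{itemize}
\item[(Z1)] A linear symmetric monoidal functor takes a model to a model with the same partition function.
\item[(Z2)] If $\psi\colon A'\to A$ is a morphism of commutative algebras and $B'$ is symmetric with $(\psi\otimes\psi)B'=B$, then $(A',\epsilon\psi,B')$ and $(A,\epsilon,B)$ have the same partition function.
\end{itemize}

\section{Graph algebras}\label{sec:algebras}

\subsection{Basic definitions}

A \emph{graph parameter} is an isomorphism invariant function from graphs to $\F$. We call it \emph{multiplicative} if it equals $1$ on the empty graph and $f(G\sqcup G')=f(G)f(G')$. From now on $f$ is multiplicative.

Let $S$ be a finite set. In an \emph{$S$-labeled graph}, the elements of $S$ label distinct vertices. Two such graphs are multiplied by taking their disjoint union and identifying equally labeled vertices. Their formal linear combinations make up a commutative algebra $\calG(S)$, and $f$ extends to it linearly, ignoring labels. Set
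\[
Q(S)=\calG(S)\big/\{x: f(xy)=0\text{ for all }y\in\calG(S)\},\qquad Q_k=Q([k]),\qquad r_k=\dim Q_k.
\]
The form $f(xy)$ is nondegenerate on $Q(S)$, and $r_k=\rank M(f,k)$.

For $S\subseteq T$ we regard an $S$-labeled graph as $T$-labeled by adding isolated vertices. We write $\int_W$ for the operation of erasing the labels in $W$. For $x\in\calG(S)$ and $y\in\calG(T)$,
\[
\int_{T\setminus S}xy=x\int_{T\setminus S}y .
\]
So the two operations are adjoint, and both pass to the quotients. Labels may also be renamed, and may be erased in any order. We can therefore calculate in $Q(S)$ as with functions of variables indexed by $S$ and their iterated integrals. For $x\in Q_2$ and $u\neq v$, we write $x(u,v)$ for $x$ with its labels renamed $u,v$, and we put $x^\T=x(2,1)$. The single edge is $K_2\in Q_2$.

Multiplicativity gives $Q(\emptyset)=\F$ and $\int_Sx=f(x)$ for $x\in Q(S)$. For disjoint $S,T$, the product map $Q(S)\otimes Q(T)\to Q(S\cup T)$ preserves the forms, so it is injective.

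If $r_1=0$, then $f$ vanishes on all nonempty graphs. It comes from the empty graph $H$ and from the zero algebra, and our theorems are immediate. In their proofs we assume $r_1\ge1$. Then $Q_k$ embeds in $Q_{k+1}$, so $r_k$ is nondecreasing.

\subsection{Connection tensors}

The connection tensor $T(f,k,n)$ is the $n$-linear form $f(x_1\cdots x_n)$ on $\calG([k])$. It factors through $Q_k$, and its rank may be computed there. Setting $x_3=\dots=x_n=1$ shows that the rank is at least $r_k$ for $n\ge2$. Call an algebra \emph{split} if it is isomorphic to $\F^r$ for some $r\ge0$. The next lemma is proved in subsection~\ref{sec:multilinear}.

\begin{lemma}\label{lem:rank}
Let $r_k<\infty$ and $n\ge2$. If $Q_k$ is split, then $\rank T(f,k,n)=r_k$. Otherwise
\[
\rank T(f,k,n)\ge r_k+n-2\ge n.
\]
\end{lemma}

\subsection{Connection ranks of partition functions}

\begin{proposition}\label{prop:easy}
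The partition function of an algebra model of dimension $d$ is multiplicative and has $r_k\le d^k$. If $A=\F^d$, then also $\rank T(f,k,n)\le d^k$ for all $n\ge2$.
\end{proposition}
\begin{proof}
For a $k$-labeled graph $G$, apply $\epsilon$ in~\eqref{eq:Z} at the unlabeled vertices only. This gives an even element $z(G)\in A^{\otimes k}$, and $Z(G_1\cdots G_n)=\epsilon^{\otimes k}(z(G_1)\cdots z(G_n))$. So $Z$ is multiplicative, and $M(Z,k)$ factors through $A^{\otimes k}$. If $A=\F^d$, the right side is a sum of $d^k$ products, as in~\cite[Theorem~3.2]{CG}.
\end{proof}

Our two main theorems are converses of this proposition.

\begin{theorem}\label{thm:hom}
Let $f$ be a multiplicative graph parameter over any field $\F$, and let $q\ge0$ be an integer. Then $f=\hom(\cdot,H)$ for an $\F$-weighted graph $H$ with at most $q$ vertices if and only if
\begin{itemize}
\item[(a)] $\rank T(f,2,3)=r_2$, and
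\item[(b)] $r_k<\Bell(k,q+1)$ for at least one $k$.
\end{itemize}
In particular, $f$ is a homomorphism function if and only if (a) holds and $r_k<\Bell(k)$ for at least one $k$.
\end{theorem}

Necessity follows from Proposition~\ref{prop:easy} and Lemma~\ref{lem:rank}, because $q^k<\Bell(k,q+1)$ for large $k$. One can also merge the two tests into one.

\begin{corollary}\label{cor:one}
Let $f$ be multiplicative. If $\rank T(f,k,n)<\min(n,\Bell(k,q+1))$ for a single pair $k,n\ge2$, then $f=\hom(\cdot,H)$ with $|V(H)|\le q$.
\end{corollary}
\begin{proof}
Condition (b) holds. By Lemma~\ref{lem:rank}, $Q_k$ is split. So is its subalgebra $Q_2$, which gives (a).
\end{proof}

The corollary contains the main theorems of~\cite[Theorems~3.3 and~3.4]{CG}, and uses their hypothesis at only two values of $k$. The value $k=0$ gives multiplicativity, and any one sufficiently large $k$ does the rest.

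\begin{theorem}\label{thm:matrix}
For a multiplicative graph parameter $f$ over any field $\F$, the following are equivalent.
\begin{enumerate}
\item $r_1$ is finite and $r_k<m_k(r_1)$ for at least one $k$.
\item There is a $q$ such that $r_k\le q^k$ for all $k$.
\item $f$ is the partition function of an algebra model over $\overline\F$.
\end{enumerate}
Suppose these hold. In characteristic $0$, the least dimension of such a model is $\lim_{k\to\infty}r_k^{1/k}$. In positive characteristic, the model can be chosen ordinary.
\end{theorem}

The implication $3\Rightarrow2$ is Proposition~\ref{prop:easy}, and $2\Rightarrow1$ follows from $m_{2n}(r_1)\ge(2n-1)!!$. The same inequality shows that $r_{2n}<(2n-1)!!$ for a single $n$ already implies all three conditions.

\section{Applications}\label{sec:apps}

\subsection{The chromatic polynomial}

Let $f(G)$ be the chromatic polynomial of $G$ evaluated at $t\in\F$. For a partition $\Pi$ of $[k]$, fix a coloring of the labeled vertices whose color classes are the blocks of $\Pi$. By inclusion--exclusion, the number of its extensions to a proper coloring of a $k$-labeled graph $G$ is an integer polynomial in the number of colors. Let $\chi_\Pi(G)$ be its value at $t$. Each $\chi_\Pi$ is an algebra homomorphism $\calG([k])\to\F$, and
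\[
f=\sum_\Pi t(t-1)\cdots(t-|\Pi|+1)\,\chi_\Pi .
\]
Single edges distinguish the $\chi_\Pi$, so they are linearly independent. Thus $Q_k$ is split, and $r_k$ is the number of nonzero coefficients in this sum.

Unless $\F=\F_p$ for a prime $p$, we can choose $t\notin\{0,1,2,\dots\}$ in $\F$. Then (a) holds and $r_k=\Bell(k)$ for all $k$, so $f$ is not a homomorphism function. Hence the Bell number in Theorem~\ref{thm:hom} cannot be raised for any $k$. If $(q+1)!\ne0$ in $\F$, the choice $t=q+1$ gives $r_k=\Bell(k,q+1)$. So the refined threshold in (b) is exact as well.

\subsection{Perfect matchings and forests}\label{sec:forests}

Take $A=\F[x]/(x^2)$ with $\epsilon(1)=0$, $\epsilon(x)=1$ and $B=1\otimes1+x\otimes x$. Expanding~\eqref{eq:Z} shows that $Z$ counts perfect matchings. This is not a homomorphism function~\cite{CG}, so condition (a) cannot be dropped. In other words, order three cannot be lowered to two.

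Now let $f(G)$ be $1$ if $G$ is a forest and $0$ otherwise.

\begin{proposition}
Over every field, $f$ has a model of dimension $4$, and $\rank T(f,1,n)=1$ for all $n\ge2$, but $f$ is not a homomorphism function. In characteristic $0$ it has no ordinary model. In characteristic $p$ every ordinary model has dimension at least $p-1$.
\end{proposition}
\begin{proof}
We use the fermionic representation of forests from~\cite{CJSSS}. Let $A$ be the exterior algebra on $\xi,\eta$. Put $\epsilon(1)=\epsilon(\xi\eta)=1$ and
\[
B_{uv}=(\xi_u-\xi_v)(\eta_u-\eta_v)-\xi_u\eta_u\xi_v\eta_v .
\]
Applying $\epsilon$ at $v$ turns $B_{uv}$ into $1$. So leaves can be deleted, and $Z=1$ on forests. The product of the $B_{uv}$ around a cycle of length $\ell$ involves $2\ell$ generators, so any term with a quartic factor vanishes. The remaining term vanishes because the differences $\xi_u-\xi_v$ around the cycle sum to zero. Hence $Z=f$.

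Graphs glued at one vertex form a forest exactly when each is a forest, which gives the rank of $T(f,1,n)$. In $Q_2$ we have $K_2\ne0$ and $K_2^2=0$, so (a) fails.

Finally, take any ordinary model of $f$ and replace $B$ by $B-1\otimes1$. The new value on $C_\ell$ is $\sum_{E'\subsetneq E(C_\ell)}(-1)^{\ell-|E'|}=-1$. By~\eqref{eq:cycle} and the Vandermonde determinant, the multiplicity $n_1\ge0$ equals $-1$ in $\F$.
\end{proof}

So the two labels in (a) cannot be lowered to one, even if tensors of all orders are tested. The example also shows that Theorem~\ref{thm:matrix} needs odd elements in characteristic $0$, and that the dimension of its ordinary models must depend on $p$.

\subsection{Unions of double edges}\label{sec:double}

Let $g(G)$ be $1$ if every component of $G$ is a double edge and $0$ otherwise. Fix $s\ge2$ and distinct nonzero $\beta_1,\dots,\beta_{s-2}\in\F$. This is possible for $s=2$ over every field, and for all $s$ over an infinite field. Define
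\[
f(G)=\prod_{C}\Big(g(C)+\sum_{i=1}^{s-2}\beta_i^{|E(C)|}\Big),
\]
where $C$ runs over the components of $G$.

\begin{proposition}
This parameter has no algebra model, and $r_k=m_k(s)$ for all $k$. In particular $r_1=s$.
\end{proposition}
\begin{proof}
The difference $f(C_\ell)-\sum_i\beta_i^\ell$ is $1$ for $\ell=2$ and $0$ for $\ell\ge3$. By the Vandermonde determinant, this is incompatible with~\eqref{eq:cycle}.

Suppose that $G$ has a nonzero row in $M(g,k)$. Each component of $G$ is then a double edge, an isolated labeled vertex, or a single edge between two labeled vertices. The row depends only on these single edges and on which other labeled vertices are isolated. Thus $\rank M(g,k)\le m_k(2)$.

Expand the product defining $f$, assigning to each component either $g$ or one of the $\beta_i$. Fix the assignment on the labeled vertices, and suppose $j$ of them receive $g$. The corresponding part of $M(f,k)$ factors through $M(g,j)$. Hence
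\[
r_k\le\sum_j\binom kj m_j(2)(s-2)^{k-j}=m_k(s).
\]

Let $Q_1^g$ be the algebra $Q_1$ for $g$. It has a basis consisting of the single vertex and the double edge. On connected $1$-labeled graphs, $f(GG')$ is the pullback of a nondegenerate form on $Q_1^g\oplus\F^{s-2}$ under $G\mapsto(G,(\beta_i^{|E(G)|})_i)$. Paths with $1,\dots,s-2$ edges vanish in $Q_1^g$ and span the second summand. So the images span the whole space, and $r_1=s$. Theorem~\ref{thm:matrix} now gives $r_k\ge m_k(s)$.
\end{proof}

Thus the threshold in Theorem~\ref{thm:matrix} is exact for every $k$ and each of these values of $r_1$.

\section{Proof of the First Main Theorem}\label{sec:proof1}

Assume (a), (b) and $r_1\ge1$. The index $k$ in (b) is then at least $2$, so $r_2$ is finite. By Lemma~\ref{lem:rank}, $Q_2$ is split. This is the only structural information we have: the larger algebras $Q_k$ are not known to be reduced, or even finite-dimensional.

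\subsection{Patterns}

Let $\calP$ be the set of basic idempotents of $Q_2$. They are pairwise orthogonal, they sum to $1$, and $cQ_2=\F c$ for $c\in\calP$. We call them \emph{colors}. Transposition permutes the colors.

A \emph{pattern} $\tau$ on a set $S$ assigns a color $\tau_{uv}$ to each ordered pair of distinct points, with $\tau_{vu}=\tau_{uv}^\T$. For finite $S$ put
\[
[\tau]=\prod_{\{u,v\}\subseteq S}\tau_{uv}(u,v)\in Q(S),
\]
and call $\tau$ \emph{admissible} if $[\tau]\ne0$. The elements $[\tau]$ are orthogonal idempotents with sum $1$. So there are at most $r_k$ admissible patterns on $[k]$. In the algebra of a larger label set, $[\tau]$ is the sum of the $[\tau']$ over all extensions $\tau'$ of $\tau$. In particular, restrictions of admissible patterns are admissible. The unique pattern on one point is admissible because $r_1\ge1$.

\begin{claim}\label{cl:amalg}
Let $\sigma,\tau$ be admissible patterns on $S,T$ that agree on $I=S\cap T$, where $|I|\in\{0,2\}$. Then some admissible pattern on $S\cup T$ extends both.
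\end{claim}
\begin{proof}
Let $c\in Q(I)$ be the idempotent of the common restriction, so that $cQ(I)=\F c$. Choose $x\in Q(S)$ and $y\in Q(T)$ with $f([\sigma]x)=f([\tau]y)=1$. The element $\int_{S\setminus I}[\sigma]x$ lies in $\F c$ and has $f$-value $1$. So $f(c)\neq0$, and the element equals $c/f(c)$. The same holds for $\int_{T\setminus I}[\tau]y$. Therefore $f([\sigma]x[\tau]y)=1/f(c)$, and $[\sigma][\tau]\ne0$. This product is the sum of the idempotents of all common extensions.
\end{proof}

\begin{claim}\label{cl:omega}
There is a pattern $\kappa$ on a countably infinite set $\Omega$, all of whose finite restrictions are admissible, with the following properties.
\begin{itemize}
\item[(i)] Every admissible finite pattern has infinitely many disjoint copies in $\Omega$.
\item[(ii)] For distinct $a,b,v\in\Omega$, infinitely many $v'$ satisfy $\kappa_{av'}=\kappa_{av}$ and $\kappa_{bv'}=\kappa_{bv}$.
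\end{itemize}
\end{claim}
\begin{proof}
Build $\Omega$ in finite stages, using Claim~\ref{cl:amalg}. At stage $j$, add a disjoint copy of each admissible pattern on at most $j$ points. Also add a new point $v'$ as in (ii) for each triple $(a,b,v)$ present at the start of the stage.
\end{proof}

\subsection{The jump to the Bell numbers}

Call $a,b\in\Omega$ \emph{twins} if $\kappa_{av}=\kappa_{bv}$ for all $v\notin\{a,b\}$. The next claim is in the spirit of the jump to the Bell number for hereditary graph properties, found by Balogh, Bollob\'as and Weinreich~\cite{BBW}. Property (ii) gives a short argument that works for every $k$.

\begin{claim}\label{cl:twins}
Being twins is an equivalence relation with finitely many classes.
\end{claim}
\begin{proof}
For finite $S\subset\Omega$, divide the points $v\notin S$ into \emph{cells} according to the tuple $(\kappa_{av})_{a\in S}$. There are finitely many cells. Let $d(S)$ be the number of infinite ones. Then $d(\emptyset)=1$, and $d$ cannot decrease when $S$ grows.

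Suppose that every finite $S$ has a one-point extension with larger $d$. We can then choose distinct $a_1,a_2,\dots$ such that $S_j=\{a_1,\dots,a_j\}$ has $d(S_j)\ge j+1$. Fix $k$. We grow tuples of distinct points, one entry at a time, from the empty tuple to length $k$. A tuple will have \emph{level} $j$ if it meets $S_k$ exactly in $S_j$. Extend a tuple of level $j$ in the following $j+1$ ways.
\begin{itemize}
\item Append $a_{j+1}$. This raises the level to $j+1$.
\item Choose $j$ infinite cells over $S_j$ that do not contain $a_{j+1}$. For each of them, append one of its points lying outside $S_k$ and outside the tuple. This keeps the level at $j$.
\end{itemize}
The appended points lie in different cells over $S_j$, so the $j+1$ extensions carry different patterns. The same branching rule generates set partitions, with the level as the number of blocks. We obtain $\Bell(k)$ distinct admissible patterns on $[k]$. Thus $r_k\ge\Bell(k)$ for every $k$, contrary to (b).

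Hence there is an $S$ with $d(S\cup\{a\})=d(S)$ for all $a$. Let $D_1,\dots,D_d$ be its infinite cells. For each $a\in\Omega$ and each $i$, the color $\kappa_{av}$ takes one value $g_i(a)$ for all but finitely many $v\in D_i$. Twins have the same vector $g=(g_1,\dots,g_d)$. Conversely, the $D_i$ cover all but finitely many points. So if $g(a)=g(b)$, then $\kappa_{av}\ne\kappa_{bv}$ for only finitely many $v$. By (ii) there is no such $v$. The twin classes are therefore the fibers of $g$.
\end{proof}

Let $W_1,\dots,W_h$ be the twin classes.

\begin{claim}\label{cl:blowup}
There is an $h\times h$ matrix of colors $(\gamma_{ij})$, with distinct rows and $\gamma_{ji}=\gamma_{ij}^\T$, such that the admissible patterns on a finite set $S$ are exactly the patterns
\[
\gamma^\phi_{uv}=\gamma_{\phi(u)\phi(v)},\qquad \phi\colon S\to[h].
\]
\end{claim}
\begin{proof}
Take a finite set containing a representative of every class and, for each two representatives, a point distinguishing them. Any copy of its pattern contains $h$ points no two of which are twins, so it meets every class. By (i), all classes are infinite.

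Replacing one point of a pair by a twin does not change the color of the pair. Since the classes are infinite, $\kappa_{uv}$ takes a single value $\gamma_{ij}$ for all distinct $u\in W_i$ and $v\in W_j$. Different classes give different rows. Every $\gamma^\phi$ occurs in $\Omega$, and by (i) so does every admissible pattern.
\end{proof}

\subsection{Constructing the target graph}

As in~\cite{FLS,CG}, we read off $H$ from the extensions of one fixed idempotent. Take the label set $R=[h]\times\{1,2\}$ with its projection $\rho\colon R\to[h]$, and let $\theta=[\gamma^\rho]\neq0$. For a new label $v$, let $\theta_i(v)\in Q(R\cup\{v\})$ be the idempotent obtained by extending $\rho$ with $v\mapsto i$.

\begin{claim}\label{cl:rigid}
If $\psi\colon R\to[h]$ satisfies $\gamma^\psi=\gamma^\rho$, then $\psi=\pi\rho$ for a permutation $\pi$ preserving the matrix $(\gamma_{ij})$. Consequently, for a nonempty set $V$ disjoint from $R$,
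\begin{equation}\label{eq:expand}
\theta=\sum_{\phi\colon V\to[h]}[\gamma^{\rho\cup\phi}],\qquad
[\gamma^{\rho\cup\phi}]=\prod_{v\in V}\theta_{\phi(v)}(v).
\end{equation}
\end{claim}
\begin{proof}
Suppose $\psi(a)=\psi(b)$, where $\rho(a)=i\ne j=\rho(b)$. Choose $l$ with $\gamma_{il}\ne\gamma_{jl}$. The fiber $\rho^{-1}(l)$ contains a point $v\notin\{a,b\}$, and then $\gamma_{il}=\gamma^\psi_{av}=\gamma^\psi_{bv}=\gamma_{jl}$, a contradiction. So the $h$ fibers of $\rho$ have disjoint images in $[h]$, and $\psi=\pi\rho$ for a permutation $\pi$. It preserves all entries, including the diagonal ones, because each fiber has two points.

It follows that the admissible extensions of $\gamma^\rho$ to $R\cup V$ are the patterns $\gamma^{\rho\cup\phi}$. They are distinct, since the rows of $(\gamma_{ij})$ are. Moreover $\theta_i(v)$ is the sum of their idempotents over all $\phi$ with $\phi(v)=i$. This gives~\eqref{eq:expand}.
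\end{proof}

\begin{claim}\label{cl:diag}
If $i\ne j$, then $\gamma_{ij}\neq\gamma_{ll}$ for every $l$.
\end{claim}
\begin{proof}
Put $\Delta=\sum_i\theta_i(u)\theta_i(v)$. Let $R'$ be a disjoint copy of $R$, and define $\theta'$ and $\Delta'$ in the same way with $R'$. We first show that $\Delta\theta'=\theta\Delta'$. Multiply either side by the idempotent of an admissible pattern $\gamma^\psi$ on $R\cup R'\cup\{u,v\}$. By Claim~\ref{cl:rigid}, the result is $[\gamma^\psi]$ if the pattern restricts to $\gamma^\rho$ on both $R$ and $R'$ and $\psi(u)=\psi(v)$. Otherwise it is $0$. These idempotents sum to $1$, so the two sides agree.

Choose $y\in Q(R')$ with $f(\theta'y)=1$. Multiplying by $y$ and applying $\int_{R'}$ gives $\Delta=\theta\,\delta(u,v)$ for some $\delta=\sum_{c\in\calP}\delta_c\,c\in Q_2$. Now multiply by the nonzero idempotent $\theta_i(u)\theta_j(v)$. We find that $\delta_{\gamma_{ij}}$ is $1$ if $i=j$ and $0$ if $i\ne j$.
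\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Fix $i$, and let $a,a'$ be the two points of $\rho^{-1}(i)$. By~\eqref{eq:expand} and Claim~\ref{cl:diag}, $\theta_i(v)=\theta\,\gamma_{ii}(a,v)$. Hence $\int_v\theta_i(v)=\theta\,w(a)$ for some $w\in Q_1$. The product $\theta$ contains the factor $\gamma_{ii}(a,a')$, and $\gamma_{ii}Q_2=\F\gamma_{ii}$. So
\[
\int_v\theta_i(v)=\alpha_i\theta\qquad\text{for some }\alpha_i\in\F .
\]
Define $\beta_{ij}\in\F$ by $K_2\gamma_{ij}=\beta_{ij}\gamma_{ij}$. Transposing shows that $\beta_{ij}=\beta_{ji}$. Let $H$ be the graph on $[h]$ with these weights.

Given a nonempty graph $G=(V,E)$, label all its vertices, so that $G=\prod_{uv\in E}K_2(u,v)$ in $Q(V)$. By~\eqref{eq:expand},
\[
\theta G=\sum_{\phi\colon V\to[h]}\ \prod_{uv\in E}\beta_{\phi(u)\phi(v)}\prod_{v\in V}\theta_{\phi(v)}(v).
\]
Applying $\int_V$ gives $f(G)\,\theta=\hom(G,H)\,\theta$. Since $\theta\ne0$, we have $f=\hom(\cdot,H)$.

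By Claim~\ref{cl:diag}, the pattern $\gamma^\phi$ determines the partition of its domain into fibers of $\phi$. So $r_k\ge\Bell(k,h)$ for every $k$, and (b) gives $h\le q$.
\end{proof}

\section{Proof of the Second Main Theorem}\label{sec:proof2}

Assume condition 1 of Theorem~\ref{thm:matrix}, and put $s=r_1\ge1$. The inequality $r_k<m_k(s)$ can hold only for $k\ge2$, so $r_2$ is finite. Extending the field does not change ranks, so we take $\F=\overline\F$.

Our first goal is an element of $Q_2$ that behaves like the identification of two vertices. Lov\'asz and Szegedy~\cite{LSc} call such an element a \emph{contractor}.

\subsection{An identity for series composition}

For $x,y\in Q_2$ define $x\circ y=\int_3x(1,3)y(3,2)$. This product is associative, and transposition reverses it. More generally, for $u\in S$ let $x$ act on $y\in Q(S)$ by
\[
x^{(u)}y=\int_{u'}x(u,u')\,y(u'),
\]
where $y(u')$ is $y$ with the label $u$ renamed $u'$. Then $(x\circ x')^{(u)}=x^{(u)}x'^{(u)}$. Operators at different labels commute, and the adjoint of $x^{(u)}$ is $(x^\T)^{(u)}$. For a perfect matching $M$ of a set of integers, write $x_M=\prod x(u,v)$, where the product is over the pairs $u<v$ of $M$.

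Let $(b_i)$ and $(b_i')$ be dual bases of $Q_1$, and put $e_1=\sum_ib_i(1)b_i'(2)$. Then $e_1^\T=e_1$, and $e_1^{(u)}$ fixes $Q(\{u\})$ pointwise. Let $Q^0(S)$ be the common kernel of the $e_1^{(u)}$ for $u\in S$, and let $Q^0_k=Q^0([k])$. For $W\subseteq[k]$, the subspaces
\[
Q^0(W)\otimes\bigotimes_{u\in[k]\setminus W}Q(\{u\})\ \subseteq\ Q_k
\]
lie in different joint eigenspaces of these operators. Hence $r_k\ge\sum_j\binom kj s^{k-j}\dim Q^0_j$. Comparing with $m_k(s)$, we obtain an $n\ge1$, fixed from now on, such that
\begin{equation}\label{eq:small}
\dim Q^0_{2n}<(2n-1)!!.
\end{equation}

\begin{claim}\label{cl:unit}
The algebra $(Q_2,\circ)$ has an identity $e=e_0+e_1$, where $e_0=e_0^\T\in Q_2^0$.
\end{claim}
\begin{proof}
For $x\in Q_2$, both $x\circ e_1$ and $e_1\circ x$ lie in $Q_1\otimes Q_1$, on which $e_1$ is a two-sided identity. So both equal $e_1\circ x\circ e_1$, and $e_1$ is a central idempotent. Thus $Q_2$ is the direct sum of the ideals $Q_1\otimes Q_1$ and $Q_2^0$. They are orthogonal for the form $f(xy)$, which is therefore nondegenerate on $Q_2^0$.

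Suppose that $(Q^0_2,\circ)$ has a nonzero nilpotent ideal. Let $I$ be the last nonzero power of the largest such ideal. Then $I^\T=I$ and $I\circ I=0$. Choose $x\in I$ and $y\in Q_2^0$ with $f(xy)=1$.

For perfect matchings $M,M'$ of $[2n]$, the elements $x_M,y_{M'}$ lie in $Q^0_{2n}$, and $f(x_My_M)=1$. If $M\ne M'$, then $M\cup M'$ contains a path on four distinct vertices whose edges lie in $M,M',M$ in turn. Erasing the two inner labels produces a factor in $I\circ Q_2^0\circ I=0$. So $f(x_My_{M'})=0$. The $x_M$ are therefore linearly independent, contrary to~\eqref{eq:small}.

By Wedderburn's theorem, $(Q_2^0,\circ)$ has an identity $e_0$. It is unique, so $e_0^\T=e_0$.
\end{proof}

\subsection{One relation bounds all matchings}

The following rewriting argument is modeled on Latyshev's bound for the codimensions of algebras with a polynomial identity~\cite{La}. Put $c=2n-2+s$.

\begin{claim}\label{cl:span}
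The elements $e_M$, for all perfect matchings $M$ of $[2N]$, span a space of dimension at most $c^{2N}$.
\end{claim}
\begin{proof}
By~\eqref{eq:small}, the elements $(e_0)_M$ on $[2n]$ are linearly dependent. After permuting the labels, the element belonging to the nested matching $\{1,2n\},\{2,2n-1\},\dots$ is a linear combination of the others. So if a matching $M$ of any set $W$ of integers has $n$ pairwise nested pairs, then $(e_0)_M$ is a combination of elements $(e_0)_{M'}$ in which those $2n$ points are matched differently.

This step strictly increases $\sum_{\{u,v\}\in M}uv$. Indeed, for $u_1<u_2<u_3<u_4$,
\[
u_1u_4+u_2u_3<u_1u_3+u_2u_4<u_1u_2+u_3u_4,
\]
so the nested matching is the unique minimizer on any set of points. The rewriting therefore ends with matchings that have no $n$ pairwise nested pairs.

Group the pairs of such a matching by the length of the longest nested chain inside them. This gives at most $n-1$ groups, none containing two nested pairs. Within a group, the $i$th left endpoint is matched to the $i$th right endpoint. So the matching is determined by the group of each point and by whether the point is a left or a right endpoint. Hence the $(e_0)_M$ on $W$ span a space of dimension at most $(2n-2)^{|W|}$.

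Finally expand $e=e_0+e_1$ in $e_M$, and recall that $e_1\in Q_1\otimes Q_1$. The span of the $e_M$ has dimension at most $\sum_{W\subseteq[2N]}(2n-2)^{|W|}s^{2N-|W|}=c^{2N}$.
\end{proof}

\subsection{The identity is a contractor}

Let $P(S)\subseteq Q(S)$ be the subspace fixed by all $e^{(u)}$, and let $P_k=P([k])$. The $e^{(u)}$ are commuting self-adjoint idempotents, so $f(xy)$ is nondegenerate on $P(S)$.

Define a category $\calC_0$ with objects $X^{\otimes k}$, $k\ge0$, and
\[
\Hom(X^{\otimes k},X^{\otimes l})=P_{k+l},
\]
where $k$ labels are inputs and $l$ labels are outputs. To compose two morphisms, name the outputs of the first like the inputs of the second, multiply, and erase these labels. The tensor product is multiplication with disjoint label sets. Associativity and the interchange law hold because labels can be erased in any order.

If $M$ matches inputs with outputs, then composition with $e_M$ simply renames labels. These elements give the identity morphisms and a symmetry. Reading $e$ as a morphism $\one\to X^{\otimes2}$ and as a morphism $X^{\otimes2}\to\one$ makes $X$ self-dual, since $e\circ e=e$. So $\calC_0$ is a rigid symmetric monoidal category with $\End(\one)=\F$. The trace of a composite of $x\colon X^{\otimes k}\to X^{\otimes l}$ and $y\colon X^{\otimes l}\to X^{\otimes k}$ is $f(xy)$, with corresponding labels identified. In particular the trace pairing is nondegenerate.

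Part (i) of the next claim is an argument of Schrijver~\cite{Sch15}; see also~\cite{EP,Wh}.

\begin{claim}\label{cl:perm}
Let $Y$ be an object of an $\F$-linear rigid symmetric monoidal category with $\End(\one)=\F$. Suppose that the $N!$ permutations of $Y^{\otimes N}$ are linearly dependent.
\begin{itemize}
\item[(i)] If $t\in\End(Y)$ and $t^2=0$, then $\tr t=0$.
\item[(ii)] There are no $y_1,\dots,y_N\colon\one\to Y$ and $z_1,\dots,z_N\colon Y\to\one$ with $z_iy_j=\delta_{ij}$.
\end{itemize}
\end{claim}
\begin{proof}
For a permutation $\sigma$, the trace $\tr(\sigma t^{\otimes N})$ is the product of $\tr(t^\ell)$ over the cycle lengths $\ell$ of $\sigma$. So it equals $(\tr t)^N$ for $\sigma=1$ and $0$ otherwise. In (ii), the scalar $(z_1\otimes\dots\otimes z_N)\sigma(y_1\otimes\dots\otimes y_N)$ would equal $1$ for $\sigma=1$ and $0$ otherwise. If either assertion failed, some linear form would thus be nonzero on the identity and zero on all other permutations. Its translates would show that the permutations are independent.
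\end{proof}

For $Y=X^{\otimes k}$, the permutations of $Y^{\otimes N}$ are elements $e_M$ on $2kN$ labels. With $N=3c^{2k}$ we have $N!>(N/3)^N=c^{2kN}$, so they are dependent by Claim~\ref{cl:span}. Hence Claim~\ref{cl:perm}(i) holds for every $X^{\otimes k}$, and part (ii) gives
\begin{equation}\label{eq:exp}
\dim P_k<3c^{2k}.
\end{equation}

\begin{claim}\label{cl:contractor}
Every $e^{(u)}$ is the identity on $Q(S)$. Thus $P(S)=Q(S)$.
\end{claim}
\begin{proof}
We begin with the stars $x_d=\prod_{i=1}^de(0,i)$, for $d\ge0$, on the labels $0,1,\dots,d$. Put $z=x_d-e^{(0)}x_d$. Then $e^{(0)}z=0$, while $e^{(i)}z=z$ for $i\ge1$. To prove $z=0$ we show that $f(yz)=0$ for all $y$. By self-adjointness we may assume that $e^{(i)}y=y$ for $i\ge1$.

Let $\mathbf a,\mathbf b,\mathbf c$ be disjoint $d$-tuples of labels, and define
\[
t(\mathbf a,\mathbf b)=\int_0y(0,\mathbf a)\,z(0,\mathbf b)\ \in\End(X^{\otimes d}),\qquad
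g(0,0')=\int_{\mathbf b}z(0,\mathbf b)\,y(0',\mathbf b)\ \in Q_2 .
\]
Since $e^{(0)}z=0$, we have $e\circ g=0$. So $g=0$ by Claim~\ref{cl:unit}. It follows that
\[
t^2=\int_{0,0'}y(0,\mathbf a)\,g(0,0')\,z(0',\mathbf c)=0 .
\]
Claim~\ref{cl:perm}(i) gives $f(yz)=\tr t=0$. Hence $e^{(0)}x_d=x_d$.

Now let $G$ be an $S$-labeled graph in which $u\in S$ has degree $d$. Form $G'$ by deleting $u$ and giving each of its edges a new endpoint, with labels $\mathbf a=(a_1,\dots,a_d)$. Replacing each edge at $u$ by $e\circ K_2=K_2$ shows that $G=\int_{\mathbf a}x_d(u,\mathbf a)\,G'$ in $Q(S)$. The factor $G'$ does not involve $u$, so $e^{(u)}G=G$.
\end{proof}

By~\eqref{eq:exp}, we now know that $r_k<3c^{2k}$ for all $k$.

\begin{claim}\label{cl:model}
The parameter $f$ is the partition function of a model on $X$ in $\calC_0$.
\end{claim}
\begin{proof}
Let $\mu=e(1,3)e(2,3)$, with inputs $1,2$ and output $3$. By Claim~\ref{cl:contractor}, if $y$ does not involve $2$ and $z$ does not involve $1$, then
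\[
\int_{1,2}\mu\,y(1)z(2)=y(3)z(3).
\]
Thus $\mu$ is commutative, both bracketings of a triple product equal the star $x_3$, and $1\in Q_1=\Hom(\one,X)$ is a unit. The same formula shows that the induced product on $\Hom(\one,X^{\otimes V})=Q(V)$ is the original product of $Q(V)$.

Take $B=K_2$ and $\epsilon=1\in Q_1=\Hom(X,\one)$. Then $\prod_{uv\in E}B_{uv}$ is the graph $G$ with all vertices labeled, and $\epsilon^{\otimes V}$ acts as $\int_V$. So $Z(G)=f(G)$.
\end{proof}

\subsection{Constructing the target algebra}

Let $\calC$ be obtained from $\calC_0$ by adjoining finite direct sums and images of idempotents. It is again rigid and symmetric, and its trace pairing is nondegenerate.

\begin{claim}
The category $\calC$ is semisimple abelian. For each object $Y$, the length of $Y^{\otimes N}$ is at most exponential in $N$.
\end{claim}
\begin{proof}
Each $Y$ is a summand of a finite sum of powers of $X$. So $\dim\End(Y^{\otimes N})$ is at most exponential in $N$, and Claim~\ref{cl:perm}(i) applies to $Y$. If $I$ is an ideal of $\End(Y)$ with $I^2=0$, then $(xy)^2=0$ for $x\in I$ and $y\in\End(Y)$. Hence $\tr(xy)=0$, and $I=0$ by nondegeneracy. All endomorphism algebras are therefore semisimple.

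Consequently each object is a finite sum of objects whose endomorphism algebra is $\F$. For two nonisomorphic such objects $Y,Y'$, semisimplicity of $\End(Y\oplus Y')$ forces $\Hom(Y,Y')=0$. So $\calC$ is semisimple abelian, and the length of an object is at most the dimension of its endomorphism algebra.
\end{proof}

In characteristic $p$, let $\Rep(\mathbb Z/p)$ be the category of finite-dimensional representations of $\mathbb Z/p$. Its indecomposables are the Jordan blocks $J_1,\dots,J_p$, and $J_p$ is the free module. The \emph{Verlinde category} $\Ver_p$ is its semisimplification. We use the following standard properties. The category $\Ver_p$ is semisimple. The quotient functor $\Phi\colon\Rep(\mathbb Z/p)\to\Ver_p$ is linear, full and symmetric monoidal. It kills $J_p$, and the simple objects are $\one=\Phi(J_1),\Phi(J_2),\dots,\Phi(J_{p-1})$.

\begin{theorem}[Deligne~\cite{De}; Coulembier, Etingof and Ostrik~{\cite[Theorem~1.1]{CEO}}]\label{thm:fiber}
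Let $\F$ be algebraically closed. Let $\calC$ be a semisimple abelian $\F$-linear rigid symmetric monoidal category, generated by one object, with $\End(\one)=\F$. Suppose that for every object $Y$ the length of $Y^{\otimes N}$ is at most exponential in $N$. Then there is a linear symmetric monoidal functor $\omega$ from $\calC$ to finite-dimensional super vector spaces in characteristic $0$, and to $\Ver_p$ in characteristic $p$.
\end{theorem}

The result in~\cite{CEO} has the further hypothesis of Frobenius exactness, which holds for semisimple categories. By Claim~\ref{cl:model} and (Z1), we obtain a model $(A,\epsilon,B)$ of $f$ with $A=\omega(X)$.

\subsection{The dimension in characteristic zero}

In characteristic $0$ this is an algebra model, and it remains to compute $d=\dim A$. We compare symmetric group actions, as Whistler does for edge models~\cite{Wh}.

Decompose $A^{\otimes N}$ under the signed permutation action of the symmetric group. Let the irreducible representations that occur have dimensions $d_\lambda$ and multiplicities $\nu_\lambda$. The permutations span an algebra of dimension $\sum d_\lambda^2$. It lies in the image of $\End(X^{\otimes N})$, so $\sum d_\lambda^2\le r_{2N}$. Its commutant has dimension $\sum\nu_\lambda^2$. Conjugation permutes the matrix units of $\End(A^{\otimes N})$ up to sign, with at most $(N+1)^{d^2}$ orbits, so $\sum\nu_\lambda^2\le(N+1)^{d^2}$. By the Cauchy--Schwarz inequality,
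\[
d^{2N}=\Big(\sum_\lambda\nu_\lambda d_\lambda\Big)^2\le(N+1)^{d^2}\,r_{2N}.
\]
Since $r_k$ is nondecreasing and at most $d^k$, we get $\lim r_k^{1/k}=d$. By Proposition~\ref{prop:easy}, no model has smaller dimension.

\subsection{Ordinary models in positive characteristic}

For $p=2$ the category $\Ver_p$ consists of vector spaces, and we are done. Let $p$ be odd. Lifting the multiplication of $A$ along $\Phi$ need not give an associative product. Instead we cover $A$ by an algebra that does lift.

Write $A=A^{\mathrm{inv}}\oplus L_1\oplus\dots\oplus L_m$, where $A^{\mathrm{inv}}$ is a sum of copies of $\one$ and the $L_j$ are simple and not isomorphic to $\one$. Then $A^{\mathrm{inv}}$ is a subalgebra. It is the image under $\Phi$ of the ordinary commutative algebra $E_0=\Hom(\one,A)$ with trivial action.

Let $L=L_j=\Phi(J)$, where $J=J_i$ with $2\le i\le p-1$. For $d<p$, the symmetric power $S^d$ is the image of the averaging idempotent, so it commutes with $\Phi$. By Lemma~\ref{lem:free}, $S^{p-1}J$ is free. Hence $S^{p-1}L=0$.

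Let $E_j=\bigoplus_{d<p}S^dJ$ be the symmetric algebra of $J$ modulo all terms of degree at least $p$. Since $A$ is commutative, the $d$-fold product $L^{\otimes d}\to A$ factors through $S^dL$. These maps define a morphism $\Phi(E_j)\to A$. It respects products of total degree less than $p$ by construction. Products of total degree at least $p$ vanish in $E_j$. They also vanish in $A$, because the $(p-1)$-fold product on $L$ factors through $S^{p-1}L=0$. So this is a morphism of algebras.

Put $E=E_0\otimes E_1\otimes\dots\otimes E_m$, a finite-dimensional commutative algebra in $\Rep(\mathbb Z/p)$. Multiplying the morphisms above gives an algebra morphism $\psi\colon\Phi(E)\to A$. Its image contains every summand of $A$, so by semisimplicity it has a section $\sigma$ in $\Ver_p$.

As $\Phi$ is full, there are $\tilde\epsilon\colon E\to\one$ and $\tilde B\colon\one\to E\otimes E$ with
\[
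\Phi(\tilde\epsilon)=\epsilon\psi,\qquad\Phi(\tilde B)=(\sigma\otimes\sigma)B .
\]
The second right side is symmetric and $p$ is odd, so we may average $\tilde B$ with its flip and assume it is symmetric. By (Z1) and (Z2), $(E,\tilde\epsilon,\tilde B)$ has partition function $f$. Forgetting the action of $\mathbb Z/p$ leaves an ordinary algebra model. This completes the proof of Theorem~\ref{thm:matrix}.\qed

\section{Extensions}\label{sec:ext}

Theorem~\ref{thm:matrix} has an algorithmic consequence. Suppose $f$ satisfies its conditions, and a tree decomposition of $G$ of width $w$ is given. Dynamic programming with the elements $z(\cdot)$ of Proposition~\ref{prop:easy} uses tables of size at most $(\dim A)^{w+1}$. So $f(G)$ can be computed with $2^{O(w)}$ times polynomially many operations in a fixed finite extension of $\F$. A rank bound for one connection matrix thus yields an algorithm that is single exponential in the width.

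Some questions remain. We do not know whether the Bell threshold is exact over $\F_p$, or whether the threshold $m_k(r_1)$ is exact when $r_1=1$. We have not determined the least dimension of an ordinary model in characteristic $p$. Finally, Theorem~\ref{thm:hom} produces weights in $\F$, whereas Theorem~\ref{thm:matrix} does not say when the model can be defined over $\F$ itself.

\section{Appendix}

\subsection{Multilinear algebra}\label{sec:multilinear}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Write $Q=Q_k$ and $r=r_k$. If $Q=\F^r$, then in coordinates $f(x_1\cdots x_n)$ is a sum of $r$ products, so its rank is $r$.

Suppose $Q$ is not split, so that $r\ge2$. We use the substitution method to show that, for every unit $w\in Q$, the form $f(wx_1\cdots x_n)$ has rank at least $r+n-2$. For $n=2$ the form is nondegenerate. Let $n\ge3$, and write the form as $\sum_i\ell_{i1}(x_1)\cdots\ell_{in}(x_n)$ with as few terms as possible. By nondegeneracy, no nonzero element is killed by all the $\ell_{in}$. We find a unit $u$ killed by one of them.

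If $Q$ has a nonzero nilpotent $z$, choose $i$ with $\ell_{in}(z)\ne0$, and take $u=1+\lambda z$ for a suitable $\lambda\in\F$. Otherwise $Q=L\times Q'$, where $L$ is a field of degree at least $2$ over $\F$. Choose $\ell_{in}$ nonzero on $L$. The solutions $z\in L$ of $\ell_{in}((z,1))=0$ form an affine space of positive dimension. So one of them is nonzero, and we take $u=(z,1)$.

Substituting $x_n=u$ removes at least one term and leaves $f(wux_1\cdots x_{n-1})$. Induction on $n$ finishes the proof.
\end{proof}

\subsection{Symmetric powers of Jordan blocks}

The following fact is known from the work of Almkvist and Fossum~\cite{AF}. We include a proof.

\begin{lemma}\label{lem:free}
In characteristic $p$, the $\mathbb Z/p$-module $S^dJ_i$ is free whenever $2\le i\le p$ and $p-i<d<p$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. The module $J_p$ is the regular representation, and $\mathbb Z/p$ permutes its monomials of degree $d$ freely when $0<d<p$. Multiplication by a nonzero fixed vector of $J_i$ gives an exact sequence
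\[
0\to S^{d-1}J_i\to S^dJ_i\to S^dJ_{i-1}\to0 .
\]
If $p-(i-1)<d<p$, the first two modules are free by induction. Free modules are injective, so the sequence splits. The third module is then projective, and hence free.
\end{proof}

\subsection{Previous work and the different connection matrices}\label{sec:previous}

The algebras $Q(S)$, and the construction of $H$ from the extensions of an idempotent, come from~\cite{FLS} and were developed over arbitrary fields in~\cite{CG}. Both proofs use that all the algebras $Q_k$ are split. Under reflection positivity, Lov\'asz and Szegedy~\cite{LSm} showed that finite rank with two labels already gives a representation by a possibly randomly weighted graph. Theorem~\ref{thm:hom} likewise needs structural information only for two labels, but it assumes no positivity.

Schrijver~\cite{Sch13} characterized complex spin models without vertex weights by rank growth. He allows a vertex to carry several labels, so the identification of vertices is available from the start. Submatrices indexed by set partitions play a central role in his proof. For the matrices considered here, this identification has to be constructed, in Claims~\ref{cl:diag} and~\ref{cl:contractor}.

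Edge-connection matrices glue graphs along open edges. Over $\mathbb C$, their exponential rank growth was studied by Schrijver~\cite{Sch15} and by Regts and Sevenster~\cite{RS}, and was completely characterized by Whistler~\cite{Wh}. In that setting a bare edge is an identity morphism, and the value of a vertex-free circle is part of the data. A bound on $r_k$ does not directly bound the edge-connection rank, because $k$ cut edges can share endpoints in $\Bell(k)$ ways. In the other direction, a parameter $\prod_vh(\deg v)$ has edge-connection rank at most $1$ but can have $r_1=\infty$. The passage from vanishing nilpotent traces to a semisimple category, and then to Theorem~\ref{thm:fiber}, appears in general form in the work of Etingof and Penneys~\cite{EP}. What Section~\ref{sec:proof2} adds is the construction of the contractor, the exact threshold $m_k(r_1)$, and the return from $\Ver_p$ to ordinary algebras.

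\begin{thebibliography}{99}

\bibitem{AF} G.~Almkvist and R.~Fossum. Decomposition of exterior and symmetric powers of indecomposable $\mathbb Z/p\mathbb Z$-modules in characteristic $p$ and relations to invariants. In \emph{Lecture Notes in Mathematics} 641, pages 1--111. Springer, 1978.

\bibitem{BBW} J.~Balogh, B.~Bollob\'as and D.~Weinreich. A jump to the Bell number for hereditary graph properties. \emph{J. Combin. Theory Ser. B} 95:29--48, 2005.

\bibitem{CG} J.-Y.~Cai and A.~Govorov. Perfect matchings, rank of connection tensors and graph homomorphisms. arXiv:1909.03179, 2019. Preliminary version in SODA 2019.

\bibitem{CJSSS} S.~Caracciolo, J.~L.~Jacobsen, H.~Saleur, A.~D.~Sokal and A.~Sportiello. Fermionic field theory for trees and forests. \emph{Phys. Rev. Lett.} 93:080601, 2004.

\bibitem{CEO} K.~Coulembier, P.~Etingof and V.~Ostrik, with an appendix by A.~Kleshchev. On Frobenius exact symmetric tensor categories. \emph{Ann. of Math.} 197:1235--1279, 2023. arXiv:2107.02372.

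\bibitem{De} P.~Deligne. Cat\'egories tensorielles. \emph{Mosc. Math. J.} 2:227--248, 2002.

\bibitem{EP} P.~Etingof and D.~Penneys. Rigidity of non-negligible objects of moderate growth in braided categories. arXiv:2412.17681.

\bibitem{FLS} M.~Freedman, L.~Lov\'asz and A.~Schrijver. Reflection positivity, rank connectivity, and homomorphism of graphs. \emph{J. Amer. Math. Soc.} 20:37--51, 2007.

\bibitem{La} V.~N.~Latyshev. On Regev's theorem on identities in a tensor product of PI-algebras. \emph{Uspekhi Mat. Nauk} 27(4):213--214, 1972.

\bibitem{LSc} L.~Lov\'asz and B.~Szegedy. Contractors and connectors of graph algebras. \emph{J. Graph Theory} 60:11--30, 2009.

\bibitem{LSm} L.~Lov\'asz and B.~Szegedy. The graph theoretic moment problem. arXiv:1010.5159, 2010.

\bibitem{RS} G.~Regts and B.~Sevenster. Mixed partition functions and exponentially bounded edge-connection rank. \emph{Ann. Inst. Henri Poincar\'e D} 8:179--200, 2021.

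\bibitem{Sch13} A.~Schrijver. Characterizing partition functions of the spin model by rank growth. \emph{Indag. Math.} 24:1018--1023, 2013.

\bibitem{Sch15} A.~Schrijver. Characterizing partition functions of the edge-coloring model by rank growth. \emph{J. Combin. Theory Ser. A} 136:164--173, 2015.

\bibitem{Wh} W.~Whistler. Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank. arXiv:2607.27198, 2026.

\end{thebibliography}

\end{document}
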